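\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\bip}{Bip}

\title[A short proof for hypergraph embedding activities]{A short proof that embedding activities give the hypergraph Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of T\'othm\'er\'esz's theorem that the embedding activities of a hypergraph decompose $\Z^E$ into Crapo intervals and produce its two-variable Tutte polynomial. The proof consists of an extremal argument valid for all polymatroids and one application of the symmetric exchange property.

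The same argument proves T\'othm\'er\'esz's conjecture on the activities defined by violet Jaeger trees.
\end{abstract}

\maketitle

\section{Introduction}

Tutte \cite{Tutte} defined his polynomial by counting the spanning trees of a graph according to their activities with respect to a fixed ordering of the edges. Bernardi \cite{Bernardi} showed that the count does not change if the graph is embedded in an oriented surface and each tree uses its own ordering, found by walking around the tree.

Both constructions extend to hypergraphs. K\'alm\'an \cite{Kalman} defined activities of hypertrees for a fixed ordering, and Bernardi, K\'alm\'an and Postnikov \cite{BKP} assembled them into a two-variable polynomial $\TT_\HH(x,y)$ that does not depend on the ordering. (Another proof of this independence is due to Guan and Jin \cite{GJ}.) K\'alm\'an and T\'othm\'er\'esz \cite{KT} introduced embedding activities of hypertrees, using certain spanning trees called Jaeger trees, and showed that they give $\TT_\HH(x,1)$. T\'othm\'er\'esz \cite{Tot} then proved that they give all of $\TT_\HH(x,y)$. This was deduced from a Crapo decomposition: the intervals determined by the embedding activities partition $\Z^E$, and each point lies in the interval of a hypertree nearest to it.

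In this paper we reprove both results of \cite{Tot} in full (Theorems \ref{thm:main} and \ref{thm:crapo}). A few more lines settle \cite[Conjecture 5.2]{Tot}, which concerns a second kind of embedding activity proposed in \cite{KT} (Theorem \ref{thm:violet}). We know of no earlier proof of the conjecture, and of no proof of the two theorems besides the original one.

Let us compare the methods. In \cite{Tot}, the intervals are shown to be disjoint using an exchange lemma for pairs of Jaeger trees \cite[Lemma 4.9]{Tot}. That lemma is proved by growing alternating sequences of edges, shortcutting them, and restarting with a new tree whenever an edge repeats. Showing that the intervals cover $\Z^E$ takes a second procedure of this kind, a minimality theorem for Jaeger trees from \cite{KT2}, an ordering of the hypertrees for each lattice point, and an analysis of six cases.

We keep the statement of the exchange lemma, and make two changes. First, we prove it in one step: we add an auxiliary hyperedge of size two and apply the symmetric exchange property to that hyperedge (Lemma \ref{lem:exchange}). Second, we show that the exchange lemma already implies the covering, by an extremal argument in which no graph appears (Proposition \ref{prop:criterion}). None of the other tools listed above is then needed. We quote only three facts, all of which underlie the definitions and are also used in \cite{Tot}: hypertrees form a polymatroid, the tour of a tree meets every edge once at each end, and every hypertree has a unique Jaeger tree.

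Outline of the paper: Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:poly} we state the two theorems and derive the first from the second. Section \ref{sec:crapo} proves the Crapo decomposition, and Section \ref{sec:violet} treats violet Jaeger trees.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polymatroids and their activities}

Let $E$ be a finite set, and let $\one_e\in\Z^E$ be the unit vector of $e\in E$. All orderings are linear.

\begin{defn}\label{def:polymatroid}
Let $P\subset\Z^E$ be finite and nonempty, and let $h,h'\in P$. A pair $(e,f)$ of distinct elements of $E$ is an \emph{exchange pair} for $(h,h')$ if
\[
h(f)>h'(f),\qquad h+\one_e-\one_f\in P,\qquad h'-\one_e+\one_f\in P.
\]
The set $P$ is a \emph{polymatroid}, and its elements are \emph{bases}, if it has the \emph{symmetric exchange property}: whenever $h,h'\in P$ and $h(e)<h'(e)$, there is an $f$ such that $(e,f)$ is an exchange pair for $(h,h')$.
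\end{defn}

Note that $h(e)<h'(e)$ is not part of the definition of an exchange pair. Repeated exchanges lead from any basis to any other, so all bases have the same coordinate sum.

\begin{defn}[activities and Crapo intervals \cite{Kalman,BKP}]
Let $h$ be a basis of a polymatroid $P$, and let $<$ be an ordering of $E$. An element $f$ is \emph{internally active} if $h-\one_f+\one_e\notin P$ for all $e<f$. It is \emph{externally active} if $h+\one_f-\one_e\notin P$ for all $e<f$.

The \emph{Crapo interval} $C_<(h)$ is the set of those $c\in\Z^E$ for which every $f$ with $c(f)<h(f)$ is internally active, and every $f$ with $c(f)>h(f)$ is externally active.
\end{defn}

Let $oi$, $oe$ and $ie$ be the numbers of elements that are only internally active, only externally active, and active in both senses. Put
\[
W_<(h)=x^{oi}y^{oe}(x+y-1)^{ie}.
\]
The \emph{Tutte polynomial} of $P$ is $\TT_P(x,y)=\sum_{h\in P}W_<(h)$, where $<$ is any fixed ordering \cite{BKP}. Its independence of $<$ will be reproved along the way.

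\subsection{Hypergraphs and hypertrees}

A hypergraph $\HH=(V,E)$ consists of a finite set $V$ and a finite multiset $E$ of subsets of $V$, the hyperedges. The bipartite graph $\bip\HH$ has \emph{violet} nodes $V$, \emph{emerald} nodes $E$, and an edge $ev$ whenever $v\in e$. We always assume that $\bip\HH$ is connected.

A spanning tree of $\bip\HH$ \emph{represents} the vector $h\in\Z^E$ if its degree at each $e\in E$ is $h(e)+1$. The vectors represented by spanning trees are the \emph{hypertrees}, and their set is denoted by $H$.

\begin{prop}[{\cite[Theorem 3.4 and Section 4.1]{Kalman}}]\label{prop:hypertrees}
The hypertrees of a connected hypergraph form a polymatroid.
\end{prop}

K\'alm\'an phrases this in terms of submodular functions; see \cite[Section 3]{BKP} for the standard equivalence with Definition \ref{def:polymatroid}. We write $\TT_\HH$ for $\TT_H$.

\subsection{Jaeger trees and embedding activities}

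A \emph{ribbon structure} on $\bip\HH$ is a cyclic ordering of the edges at each node. Fix one, together with a \emph{base pair} $(b_0,b_0b_1)$ consisting of a node and an incident edge.

The \emph{tour} of a spanning tree $T$ is a sequence of incident node-edge pairs that starts with the base pair. If $pq\notin T$, then the successor of $(p,pq)$ consists of $p$ and the edge following $pq$ at $p$. If $pq\in T$, then it consists of $q$ and the edge following $pq$ at $q$. The tour ends just before the base pair would recur. By \cite[Lemma 4.2]{Bernardi}, it contains every incident node-edge pair exactly once.

For $\varepsilon\in T$, the component of $T-\varepsilon$ containing $b_0$ is the \emph{base component}. The tour moves from one component to the other exactly after each of the two occurrences of $\varepsilon$. Hence:
\begin{equation}\label{eq:block}
\parbox{0.82\textwidth}{The pairs whose node is outside the base component of $T-\varepsilon$ form a consecutive block of the tour, which begins immediately after the first occurrence of $\varepsilon$.}
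\end{equation}

A spanning tree is a \emph{Jaeger tree} if each edge outside it first occurs in its tour together with its emerald endpoint.

\begin{thm}[\cite{KT}]\label{thm:jaeger}
Every hypertree is represented by exactly one Jaeger tree.
\end{thm}

\begin{defn}[embedding activities \cite{KT}]
The \emph{embedding ordering} $<_h$ of a hypertree $h$ lists the hyperedges in the order in which they first occur as the node of a pair in the tour of the Jaeger tree of $h$. The \emph{embedding activities} of $h$ are its activities with respect to $<_h$.
\end{defn}

\section{The embedding Tutte polynomial}\label{sec:poly}

Using the embedding orderings, define
\[
\TT^{em}_\HH(x,y)=\sum_{h\in H}W_{<_h}(h).
\]

\begin{thm}[{\cite[Theorem 3.3]{Tot}}]\label{thm:main}
For every connected hypergraph $\HH$, every ribbon structure and every base pair, $\TT^{em}_\HH=\TT_\HH$. In particular, $\TT^{em}_\HH$ depends only on $\HH$.
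\end{thm}

Let $d_1(h,c)=\sum_{e\in E}|h(e)-c(e)|$. A basis $h$ is \emph{nearest} to $c$ if it minimizes $d_1(h,c)$ among all bases. We say that a family $(<_h)_{h\in P}$ of orderings, one for each basis of a polymatroid $P$, \emph{gives a Crapo decomposition} if
\begin{enumerate}
\item the intervals $C_{<_h}(h)$, $h\in P$, partition $\Z^E$, and
\item $h$ is nearest to $c$ whenever $c\in C_{<_h}(h)$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 3.6]{Tot}}]\label{thm:crapo}
For every connected hypergraph, every ribbon structure and every base pair, the embedding orderings give a Crapo decomposition.
\end{thm}

This is proved in Section \ref{sec:crapo}. The passage from it to Theorem \ref{thm:main} is the corank-nullity computation of \cite{BKP}, also used in \cite{Tot}.

\begin{lemma}\label{lem:series}
For a polymatroid $P$, the polynomial $\sum_{h\in P}W_{<_h}(h)$ is the same for all families $(<_h)_{h\in P}$ that give a Crapo decomposition.
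\end{lemma}

\begin{proof}
For $c\in C_{<_h}(h)$, put
\[
\alpha(c)=\sum_{e\in E}\max\{0,h(e)-c(e)\},\qquad
\beta(c)=\sum_{e\in E}\max\{0,c(e)-h(e)\}.
\]
Their sum is the distance from $c$ to $P$, and their difference is the common coordinate sum of the bases minus that of $c$. So $\alpha$ and $\beta$ do not depend on the family.

Let $0<s,t<1$, $x=1/(1-s)$ and $y=1/(1-t)$. The sum of $s^{\alpha(c)}t^{\beta(c)}$ over $C_{<_h}(h)$ factors over the coordinates. A coordinate contributes $x$, $y$, $x+y-1$ or $1$, according as it is active only internally, only externally, in both senses, or in neither. Therefore
\[
\sum_{h\in P}W_{<_h}(h)=\sum_{c\in\Z^E}s^{\alpha(c)}t^{\beta(c)},
\]
and these values determine the polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The embedding orderings give a Crapo decomposition by Theorem \ref{thm:crapo}. So does any constant family, by Lemma \ref{lem:prefix} below. Apply Lemma \ref{lem:series}.
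\end{proof}

\section{Proving the Crapo decomposition}\label{sec:crapo}

\subsection{A criterion for polymatroids}

Let $P$ be any polymatroid. Our first lemma is the separation argument of \cite[Theorem 4.13]{Tot}. The second is the existence half of the fixed-ordering decomposition of \cite{BKP}.

\begin{lemma}\label{lem:separate}
Let $(e,f)$ be an exchange pair for $(h,h')$. If the orderings $<$ and $<'$ both put $e$ before $f$, then $C_<(h)\cap C_{<'}(h')=\emptyset$.
\end{lemma}

\begin{proof}
The element $f$ is not internally active for $h$ and $<$, and it is not externally active for $h'$ and $<'$. A common point $c$ would satisfy $c(f)\geq h(f)>h'(f)\geq c(f)$.
\end{proof}

\begin{lemma}\label{lem:nearest}
For every $c\in\Z^E$ and every ordering $<$, some basis $h$ nearest to $c$ satisfies $c\in C_<(h)$.
\end{lemma}

\begin{proof}
Write $E=\{e_1<\dots<e_n\}$. Among the bases nearest to $c$, let $h$ minimize $\sum_i i\,|h(e_i)-c(e_i)|$. If $c\notin C_<(h)$, then for some $i<j$ there is a basis $h\pm(\one_{e_j}-\one_{e_i})$ that is one step closer to $c$ in the coordinate $e_j$. As $h$ is nearest, this basis is one step farther in the coordinate $e_i$. So it is also nearest, and its weighted sum is smaller by $j-i$, a contradiction.
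\end{proof}

The \emph{common prefix} of two orderings is the longest initial segment in which they list the same elements in the same order. If $e$ lies in the common prefix, then the same elements come after $e$ in both orderings.

\begin{defn}
Let $(<_h)_{h\in P}$ be a family of orderings. Two distinct bases $h,h'$ are \emph{compatible} if there is an exchange pair $(e,f)$, for $(h,h')$ or for $(h',h)$, such that $e$ lies in the common prefix of $<_h$ and $<_{h'}$, and $f$ comes after $e$.
\end{defn}

\begin{prop}\label{prop:criterion}
If any two distinct bases are compatible, then $(<_h)_{h\in P}$ gives a Crapo decomposition.
\end{prop}

\begin{proof}
The intervals are disjoint by Lemma \ref{lem:separate}. It remains to find, for a given $c\in\Z^E$, a basis $h$ nearest to $c$ with $c\in C_{<_h}(h)$.

Call a pair $(<,h)$, consisting of an arbitrary ordering and a basis, \emph{good} if $h$ is nearest to $c$ and $c\in C_<(h)$. By Lemma \ref{lem:nearest}, every ordering belongs to a good pair. Choose a good pair $(<,h)$ for which the common prefix of $<$ and $<_h$ is as long as possible. Then choose $h'$ so that $(<_h,h')$ is good. It suffices to show that $h'=h$.

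By maximality, the common prefix of $<_h$ and $<_{h'}$ is no longer than that of $<$ and $<_h$. Hence $<$ also begins with the common prefix of $<_h$ and $<_{h'}$. If $h'\neq h$, take an exchange pair $(e,f)$ showing that $h$ and $h'$ are compatible. The orderings $<$, $<_h$ and $<_{h'}$ agree up to and including $e$, so all three put $e$ before $f$. By Lemma \ref{lem:separate}, the intervals $C_<(h)$ and $C_{<_h}(h')$ are disjoint. But both contain $c$.
\end{proof}

\begin{lemma}\label{lem:prefix}
If $h$ and $h'$ differ at some element of the common prefix of $<_h$ and $<_{h'}$, then they are compatible. In particular, every constant family gives a Crapo decomposition.
\end{lemma}

\begin{proof}
Let $e$ be the first element at which they differ, say $h(e)<h'(e)$. Symmetric exchange gives an exchange pair $(e,f)$, and $f$ comes after $e$ because $h(f)\neq h'(f)$. For a constant family, the common prefix is all of $E$, so Proposition \ref{prop:criterion} applies.
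\end{proof}

\subsection{A lemma on exchanges}

We return to hypergraphs. The next lemma produces an exchange pair $(e,f)$ without assuming that $h(e)<h'(e)$. It does not involve the ribbon structure.

\begin{lemma}\label{lem:exchange}
Let $T$ and $T'$ be spanning trees of $\bip\HH$ representing $h$ and $h'$. Let $\varepsilon=ev\in T'-T$, with $e$ emerald, and let $D$ be the node set of the component of $T'-\varepsilon$ that contains $v$. Suppose that
\begin{equation}\label{eq:closed}
\text{no edge of $T$ joins a violet node in $D$ to an emerald node outside $D$.}
\end{equation}
Then $(e,f)$ is an exchange pair for $(h,h')$ for some hyperedge $f\in D$.
\end{lemma}

\begin{proof}
Let $K=(T\cup T')-\varepsilon$, and write $g(D)=\sum_{a\in D\cap E}g(a)$. We claim that
\begin{equation}\label{eq:count}
g(D)>h'(D)\quad\text{whenever $g$ is represented by a spanning tree of $K$.}
\end{equation}
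Root all spanning trees at $e$, which is not in $D$. In a tree representing $g$, the number of violet nodes whose parent lies in $D$ is then $g(D)$. In $T'$, these nodes are the violet nodes of $D$ other than $v$. In a spanning tree of $K$ they include all violet nodes of $D$, since \eqref{eq:closed} holds for $T'-\varepsilon$ as well as for $T$. This proves \eqref{eq:count}.

Let $u$ be any neighbor of $e$ in $T$. By \eqref{eq:closed}, $u\notin D$. Form $K^+$ from $K$ by adding a new emerald node $z$ adjacent to $u$ and $v$, and set $h(z)=h'(z)=0$. Then
\[
T+zu\qquad\text{and}\qquad T'-\varepsilon+zu+zv
\]
are spanning trees of $K^+$, and they represent $h$ and $h''=h'-\one_e+\one_z$. By Proposition \ref{prop:hypertrees}, applied to the hypergraph whose bipartite graph is $K^+$, we may use symmetric exchange at $z$. We obtain $f\in E$ with $h(f)>h''(f)$ such that both
\[
h''-\one_z+\one_f=h'-\one_e+\one_f\qquad\text{and}\qquad h+\one_z-\one_f
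\]
are represented by spanning trees of $K^+$.

In the first of these trees, $z$ is a leaf. Deleting it leaves a spanning tree of $K$, so $h'-\one_e+\one_f\in H$, and \eqref{eq:count} forces $f\in D$. In particular, $f\neq e$ and $h(f)>h''(f)=h'(f)$.

In the second tree, $z$ has degree two. Deleting it leaves two components, one containing $u$ and the other $v$. One of the edges $eu$ and $ev$ of $\bip\HH$ joins these components, and adding it gives a spanning tree of $\bip\HH$ that represents $h+\one_e-\one_f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crapo}}

By Proposition \ref{prop:criterion}, it is enough to show that any two distinct hypertrees are compatible for the embedding orderings. This is essentially the statement of \cite[Lemma 4.9]{Tot}. The verification of \eqref{eq:closed} below is also the opening step of the proof given there, and goes back to \cite[Lemma 6.13]{KT}.

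\begin{proof}[Proof of Theorem \ref{thm:crapo}]
Let $T$ and $T'$ be the Jaeger trees of distinct hypertrees $h$ and $h'$. Their tours agree up to and including the first pair whose edge belongs to exactly one of the two trees. Let this edge be $\varepsilon=ev$, with $e$ emerald. By symmetry, assume that $\varepsilon\in T'-T$. The pair in question is the first occurrence of $\varepsilon$ in both tours, so it is $(e,\varepsilon)$, because $T$ is a Jaeger tree. Thus $e$ lies in the base component of $T'-\varepsilon$. Let $D$ be the node set of the other component, which contains $v$.

Suppose that an edge $aw\in T$ joins a violet node $w\in D$ to an emerald node $a\notin D$. Then $aw\neq\varepsilon$, so $aw\notin T'$. Hence $(a,aw)$ precedes $(w,aw)$ in the tour of the Jaeger tree $T'$. By \eqref{eq:block}, it also precedes $(e,\varepsilon)$. As $aw\in T-T'$, this contradicts the choice of $\varepsilon$.

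So \eqref{eq:closed} holds, and Lemma \ref{lem:exchange} gives an exchange pair $(e,f)$ with $f\in D$. The tours agree up to and including $(e,\varepsilon)$, so $e$ lies in the common prefix of $<_h$ and $<_{h'}$. By \eqref{eq:block}, the tour of $T'$ reaches $f$ only after $(e,\varepsilon)$, so $f$ comes after $e$. Therefore $h$ and $h'$ are compatible.
\end{proof}

\begin{ex}
Lemma \ref{lem:prefix} alone would not suffice here. Take the hyperedges $e=\{p,q,r\}$, $a=\{q,r\}$ and $f=\{p,q\}$, the cyclic orders $(ep,eq,er)$ at $e$ and $(qe,qa,qf)$ at $q$, and the base pair $(e,ep)$. The Jaeger trees
\[
T=\{eq,er,aq,fp,fq\}\qquad\text{and}\qquad T'=\{ep,er,aq,ar,fp\}
\]
represent $h=(1,0,1)$ and $h'=(1,1,0)$, in the coordinates $(e,a,f)$. The orderings are $e<_ha<_hf$ and $e<_{h'}f<_{h'}a$. Their common prefix is just $e$, where $h$ and $h'$ agree. Lemma \ref{lem:exchange}, with $\varepsilon=ep$ and $D=\{p,f\}$, gives the exchange pair $(e,f)$.
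\end{ex}

\section{Variants of embedding activities}\label{sec:violet}

A spanning tree is a \emph{violet Jaeger tree} if each edge outside it first occurs in its tour together with its violet endpoint. Every hypertree $h$ is represented by exactly one such tree \cite{KT}. Let $<'_h$ list the hyperedges in the order in which they first occur as an endpoint of the \emph{edge} of a pair in the tour of this tree. This ordering is denoted by $<_h^{violet'}$ in \cite{Tot}, and the second assertion below is \cite[Conjecture 5.2]{Tot}.

\begin{thm}\label{thm:violet}
For every connected hypergraph $\HH$, every ribbon structure and every base pair, the family $(<'_h)_{h\in H}$ gives a Crapo decomposition. Moreover, $\sum_{h\in H}W_{<'_h}(h)=\TT_\HH(x,y)$.
\end{thm}

\begin{proof}
Let $T$ and $T'$ be the violet Jaeger trees of distinct hypertrees $h$ and $h'$. As before, we may assume that the first edge in their tours that belongs to exactly one of them is $\varepsilon=ev\in T'-T$, with $e$ emerald. This time it first occurs as $(v,\varepsilon)$, so the component $D$ of $T'-\varepsilon$ containing $v$ is the base component.

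Suppose that $aw\in T$ joins a violet node $w\in D$ to an emerald node $a\notin D$. Then $aw\notin T'$, so $(w,aw)$ precedes $(a,aw)$ in the tour of $T'$. By \eqref{eq:block}, it also precedes $(v,\varepsilon)$, contrary to the choice of $\varepsilon$. Thus \eqref{eq:closed} holds, and Lemma \ref{lem:exchange} gives an exchange pair $(e,f)$.

The tours agree up to and including $(v,ev)$, so $e$ lies in the common prefix of $<'_h$ and $<'_{h'}$. If $f$ comes after $e$, then $h$ and $h'$ are compatible by definition. Otherwise $f$ lies in the common prefix and $h(f)\neq h'(f)$, so they are compatible by Lemma \ref{lem:prefix}. Proposition \ref{prop:criterion} gives the decomposition, and the formula follows by comparing with a constant family in Lemma \ref{lem:series}.
\end{proof}

\begin{remark}
Lemma \ref{lem:prefix} applies to any two bases when the orderings are read from a decision tree as in \cite{Courtiel}, that is, when each element of $<_h$ is determined by the values of $h$ on the earlier elements. Such a family therefore gives a Crapo decomposition. Here activity is tested against earlier elements, whereas Courtiel tests it against later ones. The graph counterexample to Courtiel's conjecture in \cite[Section 6]{Tot}, whose decomposition is checked there by a table, is a family of this kind.
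\end{remark}

\begin{thebibliography}{9}

\bibitem{Bernardi}
O.~Bernardi.
\newblock A characterization of the Tutte polynomial via combinatorial embeddings.
\newblock {\em Ann. Comb.}, 12(2):139--153, 2008.

\bibitem{BKP}
O.~Bernardi, T.~K\'alm\'an, and A.~Postnikov.
\newblock Universal Tutte polynomial.
\newblock {\em Adv. Math.}, 402:Paper No. 108355, 2022.

\bibitem{Courtiel}
J.~Courtiel.
\newblock A general notion of activity for the Tutte polynomial.
\newblock arXiv:1412.2081, 2014.

\bibitem{GJ}
X.~Guan and X.~Jin.
\newblock A direct proof of well-definedness for the polymatroid Tutte polynomial.
\newblock arXiv:2403.05825, 2024.

\bibitem{Kalman}
T.~K\'alm\'an.
\newblock A version of Tutte's polynomial for hypergraphs.
\newblock {\em Adv. Math.}, 244:823--873, 2013.

\bibitem{KT}
T.~K\'alm\'an and L.~T\'othm\'er\'esz.
\newblock Hypergraph polynomials and the Bernardi process.
\newblock {\em Algebraic Combinatorics}, 3(5):1099--1139, 2020.

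\bibitem{KT2}
T.~K\'alm\'an and L.~T\'othm\'er\'esz.
\newblock Root polytopes and Jaeger-type dissections for directed graphs.
\newblock {\em Mathematika}, 68(4):1176--1220, 2022.

\bibitem{Tot}
L.~T\'othm\'er\'esz.
\newblock The two-variable hypergraph Tutte polynomial via embedding activities.
\newblock arXiv preprint, October 2023.

\bibitem{Tutte}
W.~T. Tutte.
\newblock A contribution to the theory of chromatic polynomials.
\newblock {\em Canad. J. Math.}, 6:80--91, 1954.

\end{thebibliography}

\end{document}
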